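\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\Mohle}{M\"ohle}
\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\bk}{\mathbf k}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Exchangeable partitions derived from\\ finite Markovian coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dong, Gnedin and Pitman showed that an exchangeable partition of the positive
integers which satisfies \Mohle's recursion is the final partition of a
$\Lambda$-coalescent with freeze. Dong extended this to simultaneous
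collisions and $\Xi$-coalescents. Here the recursion is assumed for just one
population size $N$, with arbitrary nonnegative coefficients. We show that the
restriction of the partition to $n$ points is then within total variation
distance $Cn^{3/2}/N$ of the final partition of a $\Xi$-coalescent with freeze,
and of a $\Lambda$-coalescent if collisions are not simultaneous. The constant
is absolute. In both settings the order $\min(1,n^{3/2}/N)$ is best possible
for all $4\le n\le N$. The two earlier theorems follow on letting $N\to\infty$.
\end{abstract}

\section{Introduction}

Kingman \cite{King82} explained the Ewens sampling formula by placing mutations
on the tree of a coalescent with binary collisions. Multiple collisions lead to
the $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag}, and
simultaneous multiple collisions to the $\Xi$-coalescents of \Mohle\ and Sagitov
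\cite{MS} and Schweinsberg \cite{Sch}. For these processes the partition of a
sample by allelic type usually has no explicit law, but \Mohle\ \cite{Moh} found
a recursion which determines it.

Dong, Gnedin and Pitman \cite{DGP} reversed the question. They regarded the
coefficients of the recursion as arbitrary, and proved that a partition of $\Nat$
which satisfies it for every sample size must come from a $\Lambda$-coalescent.
Dong \cite{Dong} did the same for $\Xi$-coalescents. These papers also show that
for a single size $N$ any coefficients are allowed. The solution is then the
equilibrium of a population of $N$ individuals, reproducing in continuous time
as in a Cannings model \cite{Can}. In general it has no extension to $\Nat$, so
the representation theorems do not apply to it.

In this paper we determine how much of the representation survives for finite
$N$. A sample of size $n$ from any such population has, up to an error of order
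$n^{3/2}/N$, the allelic partition of a $\Xi$-coalescent. No condition is placed
on the family sizes or on the mutation rate, and the order of the error cannot
be improved. So the representation holds asymptotically, for all models at once,
exactly when $n=o(N^{2/3})$.

The prototype for a result of this kind is the finite de Finetti theorem of
Diaconis and Freedman \cite{DF}; see \cite{GJK} for a recent survey. For
$\Lambda$-coalescents our upper bound comes quickly from an inequality of Stam
\cite{Stam}, and holds for the whole history of the sample. With simultaneous
collisions the merger rates cannot be matched in this way, and the errors made in
up to $n$ successive mergers have to be hidden in the fluctuations of the final
partition. For this we use Lindeberg's device of replacing one term at a time.
The lower bound inserts test functions in the recursion, as in Stein's method.
Earlier comparisons for large samples, such as \cite{BCS,GR}, concern
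Wright--Fisher models and Kingman's coalescent.

Section \ref{s2} recalls the recursion and poses the problem. Section \ref{s3}
constructs the approximating coalescent and deals with the $\Lambda$ case.
Section \ref{s4} estimates the effect of one extra merger, and Section \ref{s5}
uses this to compare single transitions. Section \ref{s6} shows that the final
partition has enough small blocks for these estimates to be summed, which
completes the upper bound. The lower bound is proved in Section \ref{s7}.
Section \ref{s8} states the combined result and returns to infinite partitions.

\section{Notation and background}\label{s2}

Let $[n]=\{1,\dots,n\}$ and $(a)_j=a(a-1)\cdots(a-j+1)$. The {\em shape} of a
partition is the list of its block sizes. We identify the law of an exchangeable
partition of $[n]$ with the law of its shape, and write $P_b$ for the restriction
of a law $P$ to $[b]$. Total variation distance is
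$\|P-Q\|=\sup_A|P(A)-Q(A)|$.

A {\em paintbox} is a sequence $x=(x_1,x_2,\dots)$ of nonnegative numbers with sum
at most $1$. It defines a partition as follows. Balls are thrown independently,
each falling in box $i$ with probability $x_i$, and in the {\em dust} with the
remaining probability. The nonempty boxes give blocks, and each ball in the dust
is a singleton. Let $B_{x,b}$ be the resulting law on partitions of $[b]$. By
Kingman's theorem \cite{King78}, every exchangeable partition of $\Nat$ is
generated by a random paintbox.

If $\mu$ is a measure on partitions of $[b]$ and $P$ is exchangeable, then $\mu*P$
is obtained by drawing a partition from $\mu$ and merging its blocks according to
an independent partition with law $P$. We write $\mu*x$ when $P$ comes from the
paintbox $x$.

In a {\em coalescent with freeze} \cite{DGP}, blocks are active or frozen, and
frozen blocks never change. We always start from active singletons. Each active
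block freezes at rate $\rho$. When $b$ blocks are active, they merge according to
a partition $\pi$ of $[b]$ at rate $\lambda_b(\pi)$. Here $\lambda_b$ is an
exchangeable measure, with total mass $|\lambda_b|$, on the partitions other than
the partition into singletons. Conditioning on the first transition shows that
the laws $P_b$ of the {\em final partitions} are determined by
\begin{equation}\label{rec}
(b\rho+|\lambda_b|)\,P_b=b\rho\,P_{b-1}^{+}+\lambda_b*P .
\end{equation}
Under $P_{b-1}^+$ a uniformly chosen element is a singleton, and the others are
partitioned by $P_{b-1}$. If $\rho=0$ the final partition has one block.

For $\rho>0$ the recursion can be solved for the rates. Evaluated at the
partition into singletons it gives $|\lambda_b|/\rho$. Evaluated at the other
partitions, from finer to coarser, it gives each $\lambda_b(\pi)/\rho$. The only
divisions are by the probabilities that $[a]$ splits into singletons, for
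$a\le b$.

Let $\Xi=a\delta_0+\Xi_0$ be a finite measure on nonincreasing paintboxes, with
$\Xi_0\{0\}=0$. The {\em $(\Xi,\rho)$-coalescent} has rates
\[
\lambda_b(\pi)=a\,\one\{\pi\text{ has }b-1\text{ blocks}\}
+\int B_{x,b}(\pi)\,\frac{\Xi_0(dx)}{\sum_i x_i^2}.
\]
We assume $(\Xi,\rho)\ne(0,0)$. The final partitions are consistent, and define a
law $Q^{\Xi,\rho}$ on partitions of $\Nat$. If $\Xi$ is carried by paintboxes with
$x_2=0$, it is a measure $\Lambda$ on $[0,1]$, and we have the
$(\Lambda,\rho)$-coalescent.

For a shape $\bk=(k_1,k_2,\dots)$ with sum $N$, take an urn with $N$ places,
divided into groups of sizes $k_i$. Let $F_{\bk,b}$ be the law of the partition of
$[b]$ obtained by sampling $b$ places without replacement. Call an exchangeable
law $P$ on partitions of $[N]$ a {\em \Mohle\ partition of $[N]$} if
\begin{equation}\label{recN}
(N\rho+|\nu|)\,P=N\rho\,P_{N-1}^{+}+\sum_{\bk}\nu(\bk)\,F_{\bk,N}*P
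\end{equation}
for some $\rho\ge0$ and some measure $\nu$ on the shapes other than $(1,\dots,1)$,
not both zero. Call it {\em simple} if $\nu$ can be taken on the hooks
$(k,1,\dots,1)$. In that case (\ref{recN}) is the recursion of \cite{DGP} at the
single level $N$, with $q(N:1)$ and $q(N:k)$ proportional to $N\rho$ and
$\nu(k,1,\dots,1)$. The general case is the recursion of \cite{Dong}.

For every $(\nu,\rho)$, equation (\ref{recN}) has exactly one exchangeable
solution \cite[Sections 4 and 5]{DGP}, \cite[Sections 4 and 5]{Dong}. Restricting
(\ref{recN}) to $[b]$ and cancelling the terms with no transition gives
(\ref{rec}) with
\begin{equation}\label{rates}
\lambda_b=\sum_{\bk}\nu(\bk)F_{\bk,b}.
\end{equation}
So $P_b$ is the final partition of the coalescent with these rates. It is a
\Mohle\ partition of $[b]$, and is simple if $P$ is.

The main theorem of \cite{DGP} says that a partition of $\Nat$ whose restrictions
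are all simple \Mohle\ partitions has law $Q^{\Lambda,\rho}$ for some
$(\Lambda,\rho)$. That of \cite{Dong} says the same with $\Xi$, without
simplicity. To measure what remains true for finite $N$, put
\[
D_\Lambda(n,N)=\sup_{P\text{ simple}}\ \inf_{\Lambda,\rho}\|P_n-Q_n^{\Lambda,\rho}\|,
\qquad
D_\Xi(n,N)=\sup_{P}\ \inf_{\Xi,\rho}\|P_n-Q_n^{\Xi,\rho}\|,
\]
where $P$ runs over \Mohle\ partitions of $[N]$. There are two questions.
\begin{enumerate}
\item How large is $D_\Lambda(n,N)$?
\item Do simultaneous collisions make the approximation worse?
\end{enumerate}
The answer to both is given by Theorem \ref{main}: for all $4\le n\le N$,
\[
c\min\Big(1,\frac{n^{3/2}}N\Big)\le D_\Lambda(n,N),\ D_\Xi(n,N)
\le C\min\Big(1,\frac{n^{3/2}}N\Big).
\]

Throughout, $c$ and $C$ are positive absolute constants which may change from
line to line, and $C^j$ absorbs polynomial factors in $j$. We use three known
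inequalities.
\begin{itemize}
\item For an urn with $N$ places and $L+1$ colours, the relative entropy of $b$
draws without replacement with respect to $b$ draws with replacement is at most
$Lb(b-1)/(2(N-1)(N-b+1))$ \cite{Stam}. For $b\le N/2$ this is at most $Lb^2/N^2$.
\item Increasing functions of disjoint sets of multinomial counts are
nonpositively correlated \cite{JP}.
\item If $G$ is a function of independent variables, and $G^{(v)}$ is its value
after resampling the $v$th, then $\Var G\le\sum_v\ex(G-G^{(v)})_+^2$. This is the
Efron--Stein inequality \cite{Steele}.
\end{itemize}

\section{From urns to paintboxes}\label{s3}

In Sections \ref{s3}--\ref{s6} we fix $(\nu,\rho)$ with $\rho>0$, and
$2\le n\le N/100$. Call a part $k_i$ of $\bk$ {\em large} if $k_i>N/(100n)$, and
{\em small} otherwise. There is one exception: if this leaves the small parts with
total less than $2n$, all parts $k_i\ge2$ are declared large. Let $N'$ be the total
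of the small parts and $\ell=1-N'/N$. Then either $N'\ge2n$ or all small parts
equal $1$, and there are at most $Cn\ell$ large parts.

Associate with $\bk$ the paintbox $x(\bk)$ given by
\begin{equation}\label{box}
x_i=\frac{k_i}N\quad(k_i\text{ large}),\qquad
x_i=\frac{\sqrt{k_i(k_i-1)}}N\quad(k_i\text{ small}),
\end{equation}
and write $B_{\bk,b}=B_{x(\bk),b}$. Let $\Xi$ give mass $\nu(\bk)\sum_ix_i^2$ to
$x(\bk)$. The $(\Xi,\rho)$-coalescent then has rates (\ref{rates}) with $B$ in
place of $F$.

We also need an intermediate law $H_{\bk,b}$. Each of $b$ balls independently
enters the box of a large part $k_i$ with probability $k_i/N$. The balls left over
are sampled without replacement from the $N'$ places of the small parts. If all
small parts equal $1$, these balls simply stay singletons, and $H=B$. By the
$F$-, $H$- and $B$-coalescents we mean the three corresponding processes on $[n]$,
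each with freezing rate $\rho$.

For $2\le b\le n$ put
\[
u_i=\frac{bk_i}N,\qquad g_\bk(b)=\sum_{i:\,k_i\ge2}\min(u_i,u_i^2),\qquad
\gamma(b)=\rho b+\sum_\bk\nu(\bk)g_\bk(b).
\]
The parts exceeding $N/(100n)$ have total at least $0.98\,\ell N$, so
\begin{equation}\label{ell}
\ell\,b^2/n\le C g_\bk(b).
\end{equation}

\begin{lemma}\label{green}
Let $b_t$ be the number of active blocks in the $F$- or the $H$-coalescent. Then
\[
\ex\int_{\{t:\,b_t\ge2\}}\frac{\gamma(b_t)}{\sqrt{b_t}}\,dt\le C\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $X$ be a nonnegative integer variable with $\ex(X)_3\le a\,\ex(X)_2$. By
Cauchy--Schwarz, $(\ex(X)_2)^2\le\ex(X-1)_+\,\ex[(X)_3+2(X)_2]$. Hence
\begin{equation}\label{dec}
\frac{\ex(X)_2}{2+a}\le\ex(X-1)_+\le\min(\ex X,\ex(X)_2).
\end{equation}
In either model, the number of balls in a group with $k_i\ge2$ satisfies this with
$a=u_i$, and has $\ex(X)_2\ge cu_i^2$. So $b_t$ decreases at mean rate at least
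$c\gamma(b_t)$. Along any path, a jump from $b$ to $b-e$ has
$e/\sqrt b\le\sum_{b-e<i\le b}i^{-1/2}$, and these sums add up to at most
$2\sqrt n$.
\end{proof}

\begin{lemma}\label{FH}
The trajectories of the $F$- and $H$-coalescents are at total variation distance
at most $Cn^{3/2}/N$.
\end{lemma}

\begin{proof}
Given which balls go to which large parts, the laws $F_{\bk,b}$ and $H_{\bk,b}$
agree. By Stam's inequality and (\ref{ell}), their relative entropy is at most
$Cn\ell b^2/N^2\le C(n/N)^2g_\bk(b)$. In both processes, events of type $\bk$
arrive at rate $\nu(\bk)$. The chain rule and Lemma \ref{green} therefore bound the
relative entropy of the trajectories by
\[
C(n/N)^2\,\ex\int_{\{b_t\ge2\}}\gamma(b_t)\,dt\le Cn^3/N^2 .
\]
Now apply Pinsker's inequality.
\end{proof}

For hooks, the same method also handles the small parts.

\begin{proposition}\label{history}
If $\nu$ is carried by hooks, there is a measure $\Lambda$ such that the
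trajectories of the $F$-coalescent and of the $(\Lambda,\rho)$-coalescent on $[n]$
are at total variation distance at most $Cn^{3/2}/N$.
\end{proposition}

\begin{proof}
Treat the hooks $\bk=(k,1,\dots,1)$ with $k$ large as above. For each other hook,
give $\Lambda$ the mass $\nu(\bk)(k)_2/(N)_2$ at the point $(k-2)/(N-2)$. In both
processes, this hook merges $j$ given blocks out of $b$ at a rate equal to that
mass times the probability of a given sequence of $b-2$ draws with $j-2$
successes. The draws are from an urn with $N-2$ places, of which $k-2$ are
successes. They are made without replacement in one process and with replacement
in the other.

A transition with rates $a$ and $a'$ produces relative entropy at rate
$a\log(a/a')-a+a'\ge0$. Since $\binom bj\le\binom b2\binom{b-2}{j-2}$, Stam's
inequality bounds the contribution of this hook by
\[
\nu(\bk)\frac{(k)_2}{(N)_2}\binom b2\frac{b^2}{N^2}\le\nu(\bk)\,g_\bk(b)\,\frac{n^2}{N^2}.
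\]
Conclude as in Lemma \ref{FH}.
\end{proof}

Simultaneous collisions present an obstacle. Every paintbox satisfies
$(\sum x_i^2)^2\le\sum x_i^3$. So a $\Xi$-coalescent merges three given blocks at
least as fast as it merges two given pairs at once. The shape $(2,\dots,2)$
produces the second kind of merger and never the first. The next three sections
show that such discrepancies are hard to see in the final partition.

\section{Inserting a block}\label{s4}

In this section dust is replaced by many boxes of equal small size. The estimates
do not depend on the number of these boxes, and pass to the limit. The first lemma
says that one more block of size $r$ is hard to detect when many are expected.

\begin{lemma}\label{plant}
Throw $m$ balls independently into boxes with probabilities $x_a$. Let
$0\le\omega_a\le e^{-mx_a}$, let $1\le r\le m$, and put
\[
\alpha=\binom mr\sum_a\omega_ax_a^r(1-x_a)^{m-r}.
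\]
In a second experiment, choose an $r$-set $J$ of balls from a law with density at
most $D$ relative to the uniform law, and throw the other balls independently.
Then put $J$ in an empty box, chosen with probability proportional to
$\omega_ax_a^r$, or in an extra box if no empty box has positive weight. The two
allocations are at total variation distance at most $CDr/\sqrt\alpha$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $J$, let $X_a$ be the count in box $a$, and set
\[
G=\sum_a\omega_a\,f(\text{content of }a)\,\one\{X_a=r\}.
\]
Then $\ex G=\alpha$. The first experiment weighted by $G/\alpha$ has the same law
as the second weighted by $W/\alpha$, where
\[
W=\sum_a\binom mr\omega_ax_a^r\,\one\{a\text{ receives no ball outside }J\}.
\]
The coefficients in $W$ are at most $1$ and the indicators are nonpositively
correlated, so $\Var W\le\ex W=\alpha$. Moving one ball can decrease $G$ only
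through the box it leaves and the box it enters. By Efron--Stein,
\[
\Var G\le2D^2\sum_a\omega_a^2\,(r+mx_a)\,\prob(X_a=r)\le2D^2(r+1)\alpha .
\]
The distance is at most $(\sqrt{\Var G}+\sqrt{\Var W})/\alpha$.
\end{proof}

Now fix $b\ge2$ and a paintbox $y$. Call a box {\em thin} if $by_a\le1$ and
{\em thick} otherwise. Let $w$ be the total mass of the thin boxes, including the
dust. For $j\ge2$ put
\begin{equation}\label{Sj}
S_j=\sum_a(by_a)^j(1-y_a)^{2b},\qquad j^*=\max(j-1,2).
\end{equation}
For a shape $\kappa$ with sum $b$, let $\kappa*y$ be the law of the shape obtained
by throwing each part of $\kappa$ into $y$ as a single ball. If $\kappa$ has at
least $j$ singletons, let $\kappa^j$ be the result of merging $j$ of them. We
decompose
\[
\kappa^j*y-\kappa*y=\Delta_j'(\kappa)+\Delta_j''(\kappa).
\]
Here $\Delta'_j(\kappa)$ is $1-w$ times the difference between $\kappa^j*y$,
conditioned on the new part falling in a thick box, and $\kappa*y$. Likewise
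$\Delta''_j(\kappa)$ is $w$ times the corresponding difference for thin boxes. In
particular $\|\Delta''_j(\kappa)\|\le w$.

\begin{lemma}\label{future}
If $\kappa$ has $s\ge\max(j,b/2)$ singletons, then
\[
\|\Delta'_j(\kappa)\|\le C^j\sqrt{\frac{j!}b},\qquad
\|\Delta''_j(\kappa)\|\le C^j\sqrt{\frac{j!}b}\,\Big(1+\frac{b\,w^{3/2}}{j!+S_{j^*}}\Big).
\]
\end{lemma}

\begin{proof}
Regard the parts of $\kappa$ as $m$ balls, so $b/2\le m\le b$. We may take the
merged set $J_0$ to be a uniform $j$-set of singletons.

Let $X_a$ count the singletons in box $a$. The allocations in which $J_0$ goes to a
thick box have density
\[
G=\sum_{a\text{ thick}}y_aG_a,\qquad G_a=\binom{X_a}j\Big/\Big[\binom sj y_a^j\Big],
\]
relative to independent throws, and $\ex G=1-w$. If $J_1$ is an independent copy of
$J_0$, then
\[
\ex G_a^2=\ex\,y_a^{-|J_0\cap J_1|}\le\sum_{h}y_a^{-h}\,\ex\binom{|J_0\cap J_1|}h
\le\Big(1+\frac j{sy_a}\Big)^j\le1+\frac{(3j)^j}{2sy_a}.
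\]
The last step uses convexity and $sy_a\ge1/2$. The $G_a$ are nonpositively
correlated, so $\Var G\le(3j)^j/b$. This gives the first bound.

For the second, put $T_r=\sum_{a\text{ thin}}(by_a)^r$, so that $T_1=bw$. The chance
that $J_0$ goes to a thin box together with exactly $l$ other balls is at most
$T_{l+1}/(b\,l!)$. On this event the content $J$ of the box is a set of $r=j+l$
balls, whose law has density at most $\binom mj/\binom sj\le(2e)^j$. The remaining
balls have the law of independent throws weighted by
\[
\sum_{a\text{ thin}}(by_a)^{l+1}\one\{a\text{ empty}\}.
\]
This weight has mean at least $T_{l+1}/4$ and variance at most $T_{l+1}$. Removing
it costs at most $C/\sqrt{T_{l+1}}$, and the total cost over $l$ is at most
$C/\sqrt b$. The partition is then that of the second experiment in
Lemma \ref{plant}. With $\omega_a=e^{-my_a}$ we have $\alpha\ge S_r/(2r)^r$, so
\[
\|\Delta_j''\|\le\frac C{\sqrt b}
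+\sum_{l\ge0}\frac{T_{l+1}}{b\,l!}\,\frac{C^{j+l}\sqrt{(j+l)!}}{\sqrt{S_{j+l}}}.
\]

The thin part of $S_r$ lies between $T_r/16$ and $T_r$, and the thick part
increases with $r$. The sequence $T_r$ is nonincreasing and log-convex. Treating
the two parts separately gives $T_{l+1}^2S_j\le16\,T_1^2S_{j+l}$. Summing over $l$,
and using also $\|\Delta''_j\|\le w$, we get
\[
\|\Delta''_j\|\le \frac C{\sqrt b}+\frac{C^j\sqrt{j!}\,w}{\sqrt{j!+S_j}}.
\]
Put $M=j!+S_{j^*}$. For $j\ge3$ we have $T_{j-1}^2\le T_jT_{j-2}\le T_j\,bw$.
Therefore $j!+S_j\ge c\min(M,M^2/(bw))$, and this is trivially true for $j=2$. It
remains to note that $2w/\sqrt M\le b^{-1/2}+\sqrt b\,w^{3/2}/M$.
\end{proof}

In Lemma \ref{future} the new block is hidden by the randomness of $y$. It can also
be hidden by randomness in $\kappa$.

\begin{lemma}\label{present}
Let $\kappa$ consist of some fixed parts, among them $j$ singletons, and of the
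parts obtained by throwing $m$ balls into a paintbox $x$ with
$\max_a mx_a\le1/2$. Put $\Sigma=\sum_a(mx_a)^j$. Then
\[
\|\ex\,\Delta''_j(\kappa)\|\le C^j\sqrt{j!\,w/\Sigma}.
\]
\end{lemma}

\begin{proof}
Give every box of $x$ an independent destination in $y$, and mark the box if its
destination is thin. Let $\Sigma'$ be the part of $\Sigma$ coming from marked
boxes. It has mean $w\Sigma$ and variance at most $w\Sigma$.

Given the marks, apply Lemma \ref{plant} to $m+j$ balls, with $r=j$ and $J$
uniform. Take $\omega_a=e^{-(m+j)x_a}$ for marked boxes and $\omega_a=0$ for the
others, and regard the extra box as marked. Then $\alpha\ge C^{-j}\Sigma'/j!$. So
$m$ throws together with a block of size $j$ bound for a thin box can be replaced
by $m+j$ throws. By Chebyshev's inequality the cost is at most
\[
\ex\min\big(1,C^j\sqrt{j!/\Sigma'}\big)\le C^j\sqrt{j!/(w\Sigma)}.
\]

Next apply Lemma \ref{plant} $j$ times with $r=1$, now giving every box its
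largest permitted weight. Each time $\alpha\ge C^{-j}m\ge C^{-j}\Sigma$. This
replaces the $m+j$ throws by $m$ throws and $j$ singletons, at cost
$C^j/\sqrt\Sigma$. Multiply both costs by $w$.
\end{proof}

\section{Comparison of single transitions}\label{s5}

Fix $\bk$ and $2\le b\le n$. For the small parts put
\[
z_i=\frac bN\sqrt{k_i(k_i-1)},\qquad s_j(\bk)=\sum_{i\text{ small}}z_i^j\quad(j\ge2).
\]
Since $z_i\le u_i\le1/100$, we have $s_j(\bk)\le s_2(\bk)\le g_\bk(b)$.

\begin{proposition}\label{step}
{\rm (i)} For every $\bk$, we have $\|H_{\bk,b}-B_{\bk,b}\|\le Cb^{3/2}/N$.

{\rm (ii)} If $\ell\le1/100$, then for every paintbox $y$,
\[
\|H_{\bk,b}*y-B_{\bk,b}*y\|\le\frac{b^{3/2}}N\bigg[\frac{Cg_\bk(b)}b
+\sum_{j\ge2}\frac{C^j}{\sqrt{j!}}\,\sqrt w\,\min\Big(1,\frac{w\,s_j(\bk)}{j!+S_j}\Big)\bigg].
\]
\end{proposition}

\begin{proof}
We may assume that some small part exceeds $1$, so that $N'\ge2n$. In this proof
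``group'' means small group. Number the groups so that $k_1\ge\dots\ge k_I$, and put
\[
\delta=b/N=u_i/k_i,\qquad t_i=u_1+\dots+u_i,\qquad s_1=t_I=(1-\ell)b .
\]

\smallskip\noindent{\em Interpolation.}
For $0\le i\le I$ define an allocation $H^i$. The balls are thrown in turn. Each
enters a large box as before, or else takes a uniformly chosen available place
among the $N'$. Places in groups $l\le i$ are always available, and the others
only if unused. A ball in a group $l\le i$ joins the {\em cluster} of that group
with probability $\sqrt{1-1/k_l}$, and otherwise stays a singleton. In groups
$l>i$ every ball joins the cluster. The shapes under $H^0$ and $H^I$ have laws
$H_{\bk,b}$ and $B_{\bk,b}$.

Both $H^i$ and $H^{i-1}$ can be read from one sequence of independent uniform
places, by rejecting repeats in the groups concerned. So $H^{i-1}$ is obtained from
$H^i$ as follows. Withdraw the balls which repeat a place in group $i$, and let
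the other balls of that group form its cluster. Then throw the withdrawn balls
again into the groups, one at a time, under the rule of $H^{i-1}$.

Let $X$ be the number of balls in group $i$ under $H^i$. If $X=2$, the two balls
both join the cluster with probability $1-1/k_i$. This is also the probability
that their places differ, and we couple so that the two events coincide. The
shapes then agree outside the following event $\mathcal D$: either $X=2$ and the
place is repeated, or $X\ge3$ and in group $i$ a place is repeated or a ball fails
to join. Given everything in $H^i$ except the places and joins within group $i$,
the probability of $\mathcal D$ is at most $X^2/k_i$. Hence
$\prob(\mathcal D)\le8\delta u_i$. If $s_1<1$, summing over $i$ proves (i), and (ii)
does not apply. So assume $s_1\ge1$.

A {\em move of order $j\ge2$} changes a shape $\kappa$ into $\kappa^j$, or the
reverse. On $\mathcal D$ we pass from one shape to the other by moves. First, if
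$X\ge3$, break the old cluster of group $i$ into singletons and form the new one.
Then, whenever a rethrown ball joins a nonempty cluster, break that cluster and
form the enlarged one. Let $M_j$ be the number of moves of order $j$.

\smallskip\noindent{\em Counting the moves.}
Write $t=t_{i-1}$. Under $H^i$, let $V$ count the balls in groups $l<i$, and let
$R$ count the balls which enter a large box or a group already visited. Let
$\Theta$ be any of
\[
1,\qquad 2^{V+X-8t}\sqrt{1+t},\qquad 2^{t/4+j-V}\sqrt{1+t},\qquad 2^{R-b/6}\sqrt b,
\]
the last being allowed only if $\ell\le1/100$. We claim that
\begin{equation}\label{moves}
\ex[M_j\Theta]\le\mu_{ij}:=\frac{C^j}{j!}\,\delta\,\big(z_i^{j^*}+u_is_j/s_1\big).
\end{equation}

Given the past, a ball enters a prescribed group $l$ with probability at most
$2u_l/b$. It is counted in $V$ with probability between $t/b$ and $2t/b$. If
$\ell\le1/100$, it is counted in $R$ with probability at most $3/100$. Consider the
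event that $X=x$ and that $h$ specified balls enter specified groups
$l_1,\dots,l_h$. Conditioning ball by ball, the expectation of $\Theta$ on this
event is at most $C^{h+j+x}\prod_v(u_{l_v}/b)$. Here we use that
\[
e^{2t}2^{-8t}\sqrt{1+t},\qquad e^{-t/2}2^{t/4}\sqrt{1+t},\qquad
e^{3b/100}2^{-b/6}\sqrt b
\]
are bounded. Also, given all previous throws, a rethrown ball enters group $l$
with probability at most $2u_l/s_1$.

Only groups with $k_l\ge2$ have moves, and for these $u_l\le\sqrt2z_l$. Moves in
group $i$ number at most $2X$ and have order at most $X$. Those with $X\ge3$
contribute at most
\[
\sum_{x\ge\max(j,3)}\frac{C^{x+j}u_i^x}{k_i\,x!}\le\frac{C^j}{j!}\,\delta z_i^{j^*}.
\]
For $X=2$ the rethrown ball must return to group $i$. This contributes at most
$C\delta z_i^2$, and only to $j=2$.

A group $l\ne i$ has at most two moves of order $j$. Such a move requires that, for
some $r\ge1$, the group receives at least $r$ rethrown balls and at least $j-r$
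original ones. The contribution is at most
\[
\sum_{r=1}^j\sum_{x\ge2}\frac{C^{x+j}u_i^x}{k_i\,x!}\binom xr
\Big(\frac{u_l}{s_1}\Big)^r\frac{u_l^{j-r}}{(j-r)!}
\le\frac{C^j}{j!}\,\frac{\delta u_iz_l^j}{s_1}.
\]
Summing over $l$ proves (\ref{moves}). Note that
\begin{equation}\label{summu}
\sum_i\mu_{ij}\le C^j\delta s_{j^*}/j!\,.
\end{equation}

\smallskip\noindent{\em The cost of the moves.}
Telescoping over $i$ and over the moves gives
\[
H_{\bk,b}*y-B_{\bk,b}*y=\sum_{j\ge2}(E_j'+E_j''),
\]
where $E'_j$ and $E''_j$ are the expected sums of $\pm\Delta'_j(\kappa)$ and
$\pm\Delta_j''(\kappa)$ over all moves of order $j$. We first show that
\begin{equation}\label{E1}
\|E_j''\|\le\frac{C^j}{\sqrt{j!}}\,\delta\sqrt{bw}.
\end{equation}

Consider one move at stage $i$. Let $m$ be the number of balls then lying in groups
$l<i$, other than those of the cluster being moved. Then $V-j\le m\le V+X$.
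Condition on everything up to this move except the places and joins of these $m$
balls. This determines the existence and the order of the move. The $m$ balls
remain independent throws into a paintbox with boxes $z_l/t'$, $l<i$. The cluster
being moved is omitted from this list, and $t-1/100\le t'\le t$.

Put $\sigma_{ij}=\sum_{l\le i}z_l^j$. If $\sigma_{ij}\ge1$, then
$t\ge99\sigma_{ij}$. If also $t/4\le m\le8t$, Lemma \ref{present} applies with
$\Sigma\ge4^{-j}\sigma_{ij}/2$. For other $m$, or if $\sigma_{ij}<1$, use
$\|\Delta''_j\|\le w$. By (\ref{moves}) with the first three choices of $\Theta$,
\[
\|E''_j\|\le C^j\sqrt{j!\,w}\,\sum_i\mu_{ij}/\sqrt{\sigma_{ij}}.
\]
The ratio $z_l^j/u_l$ is nonincreasing in $l$, and $2j^*-1\ge j$. Therefore
\[
\frac{\sigma_{ij}}{t_i}\ge\max\Big(\frac{z_i^j}{u_i},\frac{s_j}{s_1}\Big)
\ge\frac14\Big(\frac{z_i^{j^*}}{u_i}+\frac{s_j}{s_1}\Big)^2 .
\]
Since $\sum_iu_i/\sqrt{t_i}\le2\sqrt b$, this gives (\ref{E1}). When $y$ is pure
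dust we have $w=1$ and $E_j'=0$, and (i) follows.

Now let $\ell\le1/100$. Under $H^i$ all but at most $2R$ balls are alone in a
group, and at most $R$ balls are rethrown. So every intermediate shape has at least
$b-3R$ singletons, and Lemma \ref{future} applies unless $R>b/6$. By (\ref{moves}),
the expected number of moves of order $j$ at stage $i$ made when $R>b/6$ is at most
$\mu_{ij}/\sqrt b$. With (\ref{summu}) we obtain
\[
\|E_j'\|\le\frac{C^j}{\sqrt{j!}}\frac{\delta s_{j^*}}{\sqrt b},\qquad
\|E_j''\|\le\frac{C^j}{\sqrt{j!}}\frac{\delta s_{j^*}}{\sqrt b}
\Big(1+\frac{bw^{3/2}}{j!+S_{j^*}}\Big).
\]
Use the smaller of this bound on $E_j''$ and (\ref{E1}), and reindex the sum by
$j^*$. This proves (ii).
\end{proof}

\section{Small blocks of the final partition}\label{s6}

Let $y$ now be the random paintbox of $Q^{\Xi,\rho}$, with $\Xi$ as in
Section \ref{s3}. Then $w$ and $S_j$ are random. The next lemma says that if
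mergers of $j$ blocks are frequent, then $S_j$ is seldom small compared with $w$.

\begin{lemma}\label{window}
For $2\le b\le n$ and $j\ge2$,
\[
\sum_\bk\nu(\bk)\,\ex\Big[\sqrt w\,\min\Big(1,\frac{w\,s_j(\bk)}{j!+S_j}\Big)\Big]
\le C^j\,\frac{\gamma(b)}b .
\]
\end{lemma}

\begin{proof}
Rescale time so that $\gamma(b)=b$. Then $\rho\le1$. The function
\[
\psi(\lambda)=\sum_\bk\nu(\bk)\min(1,\lambda s_j(\bk)/j!)
\]
is increasing and concave, with $\psi(\lambda)\le\lambda b$. We must show that
\[
\ex\big[\sqrt w\,\psi\big(w/(1+S_j/j!)\big)\big]\le C^j .
\]
The left side is at most $b$, so we may assume $b\ge j^2$.

\smallskip\noindent{\em Passing to a sample.}
Run the $(\Xi,\rho)$-coalescent on $m=3b$ points, and let $A_r$ be the number of
blocks of size $r$ in its final partition. Given $y$, the mean of $A_j$ is at most
$3^jS_j/j!$. The number of balls alone in thin boxes has mean at least $mw/64$ and
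second moment at most $mw+(mw)^2$. By the Paley--Zygmund and Markov inequalities,
with conditional probability at least $c$ we have both $1+A_1\ge cbw$ and
$A_j\le C^jS_j/j!$. So it suffices to prove
\begin{equation}\label{goal}
\ex[\sqrt W\,\Psi]\le C^j,\qquad\text{where}\quad W=\frac{1+A_1}m,\quad
\Psi=\psi\Big(\frac W{1+A_j}\Big).
\end{equation}

\smallskip\noindent{\em A supermartingale.}
Let $Z_t$ be the number of active singletons at time $t$, and $U_t$ the number of
frozen singletons. We claim that for $t>0$, $j/m\le\eta\le1$ and integers
$1\le r\le m$,
\begin{equation}\label{tail}
\prob\big(Z_t\ge\eta m,\ A_1-U_t\ge2r(1+A_j)\big)\le\sqrt2\,\exp\big(-c\,\eta^jt\,\psi(r/m)\big).
\end{equation}

Up to time $t$, keep a list of the $Z$ active singletons and of the $Y$ active
blocks which were formed by a merger of exactly $j$ singletons. Let $N_t$ be the
total number of blocks of the second kind created by time $t$. Put
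$h=(Z)_r/(Z+Y)_r$, with $h=0$ if $Z<r$. This is the chance that $r$ blocks drawn
from the list are all singletons.

At a transition, the listed blocks which are untouched form a uniform subset given
their number. Passing to this subset does not increase the mean of $h$. Each
addition of a new block multiplies $h$ by at most $e^{-\lambda}$, where
$\lambda=r/m$. Finally, keep only those blocks in the list at time $t$ which later
freeze without merging. This is again a uniform subset given its size. So the
resulting value $h_\infty$ satisfies $\ex[h_\infty e^{\lambda N_t}]\le1$.

The final list has $A_1-U_t$ singletons and at most $A_j$ other blocks. On the
event in (\ref{tail}) we therefore have $h_\infty\ge1/2$. By Cauchy--Schwarz, the
probability of that event is at most
\[
\sqrt2\,\ex[e^{-\lambda N_t};\,Z_t\ge\eta m]^{1/2}.
\]

Suppose $Z\ge\eta m$ and an event of type $\bk$ occurs. Let $\xi$ count the boxes
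of small parts which receive exactly $j$ blocks, all of them singletons. Put
$\mu=\binom Zj\sum_{i\text{ small}}x_i^j$, so that $\mu\ge\eta^js_j(\bk)/j!$. Since
$mx_i\le3/100$, we have $\mu/2\le\ex\xi\le\mu$, and also $\ex(\xi)_2\le\mu^2$. Hence
\[
\ex[1-e^{-\lambda\xi}]\ge\ex\frac{\lambda\xi}{1+\lambda\xi}
\ge\frac{(\lambda\,\ex\xi)^2}{\ex[\lambda\xi(1+\lambda\xi)]}\ge c\min(1,\lambda\mu).
\]
So, as long as $Z\ge\eta m$, the process $e^{-\lambda N}$ decreases at mean relative
rate at least $c\eta^j\psi(\lambda)$. This proves (\ref{tail}).

\smallskip\noindent{\em Moments.}
Let $r^*$ be the integer part of $(A_1-U_t)/(2+2A_j)$. By (\ref{tail}), for
integers $p\ge1$,
\[
\big\|\psi(r^*/m)\one\{Z_t\ge\eta m\}\big\|_{L^p}\le Cp\,\eta^{-j}/t .
\]
Since $A_1\ge U_{2t}$ and $\psi(3/m)\le1$, concavity gives
\[
\Psi\le\Big(1+\frac{U_t}{1+U_{2t}-U_t}\Big)\big(2\psi(r^*/m)+1\big).
\]
The variable $U_t$ is dominated by a Poisson variable with mean $\rho mt$. On
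$\{Z_{2t}\ge\eta m\}$, the increment $U_{2t}-U_t$ dominates one with mean
$\eta\rho mt$. A Poisson variable $X$ with mean $\mu$ satisfies
$\|X\|_{L^p}\le Cp(1+\mu)$ and $\|(1+X)^{-1}\|_{L^p}\le Cp/(1+\mu)$. Apply H\"older's
inequality and write $t$ for $2t$. This gives
\begin{equation}\label{mom}
\big\|\Psi\,\one\{Z_t\ge\eta m\}\big\|_{L^p}\le Cp^3\eta^{-j-1}/t
\qquad(0<t\le1,\ j/m\le\eta\le1).
\end{equation}

\smallskip\noindent{\em Summation.}
Let $\tau$ be the first time at which $Z<m/2$. Active singletons are lost at mean
rate at most $9\gamma(b)=3m$, so $\prob(\tau\le t)\le Ct$. The event $\{\tau>1\}$
contributes at most $C^j$ to (\ref{goal}), by (\ref{mom}). The event
$\{\tau\le2/b\}$ contributes at most $C$, because $W\le2$ and $\Psi\le2b$.

The remaining outcomes are covered by the events $\{t<\tau\le2t\}$ with
$t=2^{-i}\in[1/b,1/2]$. For such $t$ take
\[
\eta=t^{1/(4j+4)},\qquad p=32(j+1).
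\]
Then $\eta m\ge j$, since $b\ge j^2$. We split the event in two.

If $Z_{\sqrt t}\ge\eta m$, use (\ref{mom}) at time $\sqrt t$. The contribution is at
most
\[
Cp^3\,t^{1-1/p}\,t^{-1/4}\,t^{-1/2}\le Cp^3t^{1/8}.
\]
If $Z_{\sqrt t}<\eta m$, then $W\le\eta+(1+U_{\sqrt t})/m$, and the right side has
$L^p$ norm at most $Cp\eta$. Use (\ref{mom}) at time $t$, with $1/2$ in place of
$\eta$. The contribution is at most
\[
C^j\,t^{1-2/p}\sqrt\eta\,/t=C^j\,t^{1/(16j+16)}.
\]
Both bounds sum over $t$ to at most $C^j$.
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{upper}
Let $P$ be a \Mohle\ partition of $[N]$, and let $n\le N$. There is a pair
$(\Xi,\rho)$ such that
\[
\|P_n-Q_n^{\Xi,\rho}\|\le Cn^{3/2}/N .
\]
If $P$ is simple, $\Xi$ can be taken to be a measure $\Lambda$ on $[0,1]$.
\end{theorem}

\begin{proof}
The cases $n=1$, $n>N/100$ and $\rho=0$ are trivial. Otherwise take $\Xi$ from
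(\ref{box}), and write $Q=Q^{\Xi,\rho}$. For a hook, $x(\bk)$ has only one nonzero
entry, which gives the last assertion.

By Lemma \ref{FH} it is enough to compare the final partitions of the $H$- and
$B$-coalescents. Fix a set of partitions of $[n]$. The probability that the
$B$-coalescent ends in this set, as a function of its initial state, is harmonic
for its generator. Apply Dynkin's formula to this function along the
$H$-coalescent. The distance is then at most
\[
\ex\int_{\{b_t\ge2\}}\epsilon(b_t)\,dt,\qquad
\epsilon(b)=\sum_\bk\nu(\bk)\,\|H_{\bk,b}*Q-B_{\bk,b}*Q\|.
\]

For $\ell>1/100$, Proposition \ref{step}(i) and (\ref{ell}) bound the norm by
$Cn\,g_\bk(b)/(N\sqrt b)$. For the other shapes, condition on the paintbox of $Q$
and use Proposition \ref{step}(ii) and Lemma \ref{window}. Their total is at most
$C\sqrt b\,\gamma(b)/N$, since $\sum_jC^j/\sqrt{j!}$ converges. Thus
$\epsilon(b)\le Cn\gamma(b)/(N\sqrt b)$, and Lemma \ref{green} finishes the proof.
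\end{proof}

\section{The lower bound}\label{s7}

Let $N=kn$ with $k\ge2$. Let $P$ be the simple \Mohle\ partition with $\rho=1/n$
and $\nu$ a unit mass at $(k,1,\dots,1)$. Its merger sizes are hypergeometric, and
so vary slightly less than binomial ones. We show that this can be detected from
the numbers of blocks $K_b$ of the restrictions to $[b]$.

Put $m_b=\ex_PK_b$ and $\beta_b=m_b-m_{b-1}$. Then $\beta_b$ is the probability that
a given element is a singleton in $[b]$, so it is nonincreasing. A block freezes at
rate $1/n$ and takes part in mergers at rate at most $1/n$, so
$1/2\le\beta_b\le1$.

For $b\le n$, let $\phi_b(e)$ be the rate of mergers which reduce the number of
active blocks from $b$ to $b-e$. It is the hypergeometric probability of $e+1$
successes in $b$ draws. Thus it is unimodal in $b$, it is at most $1/(e+1)!$, and
$\sum_ee^2\phi_b(e)\le(b/n)^2$. The number of frozen blocks plus $m_{b_t}$ is a
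martingale. Its quadratic variation grows at mean rate at most $2b_t/n$, which is
twice the total rate of freezing. Hence
\begin{equation}\label{var}
\Var_PK_b\le2b .
\end{equation}

Let $Q$ be the final partition of any $\Xi$-coalescent with freeze, and put
$d=\|P_n-Q_n\|$. We assume that $d$ is small. Then the freezing rate of $Q$ is
positive, and we scale it to be $1/n$. For a function $\chi$ with $\chi(0)=0$, put
$\langle\chi\rangle^P_b=\sum_e\phi_b(e)\chi(e)$. Define $\langle\chi\rangle_b^Q$ in
the same way from the merger rates of $Q$.

Fix bounded functions $f_0$ and $f_1$, with bounded first and second derivatives,
such that $f_0(x)=x^2$ and $f_1(x)=x$ on $[-2,2]$, and $f_0(x)\ge\min(x^2,1)$
everywhere. Let $\omega$ be a function on $(1/6,1]$ which is constant on each
interval $(i/6,(i+1)/6]$ and satisfies $|\omega|\le C$. It will be chosen later.
Let $\alpha>0$ be a small constant and $R$ a large one, and put
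\[
r=R\sqrt n,\qquad \eps=1/R+d .
\]
We choose $\alpha$ first, then take $\eps$ small, and then $n$ large. For
$n/6<b\le n$ and $0\le e<b$ define
\begin{gather*}
\omega_b=\alpha\,\omega(b/n)/\beta_b,\qquad f^b=f_0+\omega_bf_1,\\
\chi_b(e)=\ex_Q\Big[f^b\Big(\frac{m_b-K_{b-e}}r\Big)-f^b\Big(\frac{m_b-K_b}r\Big)\Big].
\end{gather*}
We take $\alpha$ so small that $|\omega_b|\le1$. Sums over $b$ are over the range
just given.

\begin{lemma}\label{average}
$\big|\sum_b\big(\langle\chi_b\rangle^P_b-\langle\chi_b\rangle_b^Q\big)\big|\le Cd$.
\end{lemma}

\begin{proof}
By (\ref{rec}) for $Q$, the $b$th term equals
\[
\frac bn\,\ex_Q\Big[f^b\Big(\frac{m_b-K_{b-1}-1}r\Big)-f^b\Big(\frac{m_b-K_b}r\Big)\Big]
+\langle\chi_b\rangle^P_b .
\]
By (\ref{rec}) for $P$, this expression vanishes when $\ex_Q$ is replaced by $\ex_P$
throughout. So we may replace $\ex_Q$ by $\ex_Q-\ex_P$.

Treat $f=f_0$ and $f=f_1$ separately, with weights $1$ and $\omega_b$. Both
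sequences of weights have bounded variation. Put
\[
D_b(\zeta)=(\ex_Q-\ex_P)\,f\big((m_b-K_b+\zeta)/r\big),
\]
so that $|D_b^{(i)}|\le Cd/r^i$ for $i\le2$. The $b$th term is the sum, over the
transitions of the coalescent of $P$, of the rate times $D_{b-e}(\zeta)-D_b(0)$.
Here $(e,\zeta)=(1,\beta_b-1)$ for a freeze, and $\zeta=m_b-m_{b-e}$ for a merger.
The sum of the rates times $\zeta$ is zero, by the martingale property. So we may
replace $D_{b-e}(\zeta)-D_b(0)$ by
\[
[D_{b-e}(0)-D_b(0)]+\zeta\,[D'_{b-e}(0)-D'_b(0)]+O(de^2/r^2).
\]
The remainders add up to $O(dn/r^2)=O(d)$. For each type of transition, $\zeta$ is
monotone in $b$ and $|\zeta|\le e$. Hence the coefficients of the two brackets have
total variation at most $Ce/e!$ as functions of $b$. Summation by parts bounds
their contribution by $Cd\sum_ee^2/e!$.
\end{proof}

The functions $\chi_b$ have the following properties:
\begin{align}
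&\chi_b(e)=f^b\big((m_b-m_{b-e})/r\big)+O(\eps),\qquad|\chi_b(e+1)-\chi_b(e)|\le C/r,\label{c1}\\
&r\chi_b(1)=\alpha\,\omega(b/n)+O(\eps),\label{c2}\\
&1/4\le r^2\big(\chi_b(e+2)-2\chi_b(e+1)+\chi_b(e)\big)\le C\qquad(0\le e\le r).\label{c3}
\end{align}
The Lipschitz bound is clear. For the rest of (\ref{c1}) and for (\ref{c2}), note
that the variables being averaged in $\chi_b(e)$ and in $r\chi_b(1)$ are bounded.
So we may pass from $Q$ to $P$ at cost $O(d)$, and then use (\ref{var}).

For (\ref{c3}), put $a=b-e$. Let $I_1$ and $I_2$ indicate that $a-1$ and $a$,
respectively, share no block with $[a-2]$. Then $K_{a-1}=K_{a-2}+I_1$. Also
$K_a=K_{a-2}+I_1+I_2$, unless $\{a-1,a\}$ is a block of the partition of $[a]$, which
has probability at most $1/(a-1)$. With probability $1-O(\eps)$ all arguments of
$f^b$ lie in $[-2,2]$. By exchangeability, the middle expression in (\ref{c3}) is
therefore
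\[
2\,\ex_Q[I_1I_2]+O(\eps)+O(r/n).
\]
Given the paintbox and the first $a-2$ throws, $I_1$ and $I_2$ are independent and
identically distributed. So $\ex_Q[I_1I_2]\ge(1/2-d)^2$, and (\ref{c3}) follows.

For $X_{b,u}$ binomial with parameters $b$ and $u/n$, define the polynomial
\[
\KK(u)=\frac rn\sum_b\ex\,\chi_b\big((X_{b,u}-1)_+\big).
\]
The next lemma reduces simultaneous collisions to single ones.

\begin{lemma}\label{reduce}
There is an absolute constant $0<c_1\le1/4$ with the following property. If
$\alpha$ and $\eps$ are small, $n$ is large, and $\KK\ge0$ on $[0,c_1r]$, then
$\sum_b\langle\chi_b\rangle_b^Q\ge0$.
\end{lemma}

\begin{proof}
An atom of $\Xi$ at zero contributes a nonnegative multiple of
$\lim_{u\to0}\KK(u)/u^2$. Consider now a paintbox $x\neq0$. If $b$ balls give counts
$X_i$, the number of blocks falls by $e=\sum_ie_i$, where $e_i=(X_i-1)_+$. Put
$G=\sum_i\min(nx_i,(nx_i)^2)$. By (\ref{dec}) and negative correlation,
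$cG\le\ex\,e\le G$ and $\Var e\le G$.

Suppose first that $G<c_1r$, and put $T=\sum_{i<i'}e_ie_{i'}$. If $e\le r$, then
(\ref{c3}) gives $\chi_b(e)-\sum_i\chi_b(e_i)\ge T/(4r^2)$. If $e>r$, the Lipschitz
bound shows that this difference is at least $-C(e-\max_ie_i)/r\ge-CT/r^2$. In all
cases it is at least
\[
(T/r^2)(1/4-Ce/r).
\]
Negative correlation gives
$\ex[e_ie_{i'}(e-e_i-e_{i'})]\le G\,\ex[e_ie_{i'}]$. Given $X_{i'}$, the count $X_i$
is binomial with mean at most $2nx_i\le2(1+G)$. So (\ref{dec}) gives
$\ex[e_i^2e_{i'}]\le C(1+G)\,\ex[e_ie_{i'}]$. Hence $\ex[Te]\le C(1+G)\,\ex T$. For
$c_1$ small enough it follows that
\[
\sum_b\ex\,\chi_b(e)\ge\frac nr\sum_i\KK(nx_i)\ge0 .
\]

Suppose next that $G\ge c_1r$. Then $e\ge cc_1r$ with probability at least $1/2$.
Since $m_b-m_{b-e}\ge e/2$, property (\ref{c1}) gives
$\ex\,\chi_b(e)\ge cc_1^2-C\alpha-C\eps\ge0$. Now integrate over $x$.
\end{proof}

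\begin{lemma}\label{choice}
If $\eps$ is small compared with $\alpha$ and $n$ is large, then $\omega$ can be
chosen so that $\KK\ge0$ on $[0,c_1r]$, $\KK(1)=0$ and $\KK''(1)\ge c\alpha$.
\end{lemma}

\begin{proof}
By (\ref{c1})--(\ref{c3}), for all $e$,
\begin{gather*}
r\chi_b(e)=\alpha\,\omega(b/n)\,e+O(\eps e^2),\\
r\chi_b(e)\ge\big(\alpha\,\omega(b/n)-C\eps\big)e-Ce\,\one\{e>r\}.
\end{gather*}
We have $\ex(X_{b,u}-1)_+=bu/n-1+(1-u/n)^b$. For $u\le r/4$, Chebyshev's inequality
gives $\ex[X_{b,u};X_{b,u}>r+1]\le C\min(u,u^2)/r$. Derivatives in $u$ of a binomial
mean are binomial means of finite differences. So, with
\[
\KK_\omega(u)=\int_{1/6}^1\omega(t)\,(tu-1+e^{-tu})\,dt,
\]
we obtain
\begin{equation}\label{close}
\begin{gathered}
\|\KK-\alpha\KK_\omega\|_{C^2[0,2]}\le C\eps,\\
\KK(u)\ge\alpha\KK_\omega(u)-C\eps\min(u,u^2)\qquad(0\le u\le c_1r).
\end{gathered}
\end{equation}

For a quadratic polynomial $q$, write $z(1-z)^2q(z)=\sum_{i=1}^5a_iz^i$, and let
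$\omega[q]$ equal $a_i$ on $(i/6,(i+1)/6]$. Then $\sum a_i=\sum ia_i=0$, and so
\[
\KK_{\omega[q]}(u)=z(1-z)^3q(z)/u,\qquad z=e^{-u/6}.
\]
The constant function $\omega=1$ gives $\KK_\omega(u)\ge c\min(u,u^2)$. Take
\[
\omega^0=1+\omega\big[a+a'z+M(z-e^{-1/6})^2\big],
\]
with $a$ and $a'$ chosen so that $\KK_{\omega^0}$ has a double zero at $u=1$. For
large $u$, the contribution of the constant $1$ dominates that of $a+a'z$. On the
remaining bounded range a large $M$ suffices. So $M$ can be fixed with
\[
\KK_{\omega^0}(u)\ge c\min(u,u^2)\min\big(1,(u-1)^2\big)\qquad(u\ge0).
\]

Finally take $\omega=\omega^0+\omega[\theta+\theta'z]$ with
$|\theta|,|\theta'|\le1$. The pair $(\KK(1),\KK'(1))$ is an affine function of
$(\theta,\theta')$. By (\ref{close}) it is within $C\eps$ of $\alpha$ times a fixed
invertible linear map. Hence it vanishes for some
$\theta,\theta'=O(\eps/\alpha)$. For this choice, (\ref{close}) gives
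$\KK''\ge c\alpha$ on a fixed neighbourhood of $1$, and $\KK\ge0$ on the rest of
$[0,c_1r]$.
\end{proof}

\begin{theorem}\label{lower}
For $4\le n\le N$ there is a simple \Mohle\ partition $P$ of $[N]$ such that, for
every $(\Xi,\rho)$,
\[
\|P_n-Q_n^{\Xi,\rho}\|\ge c\min(1,n^{3/2}/N).
\]
\end{theorem}

\begin{proof}
First let $N=kn$, with $P$ as above. Fix the constants $\alpha$, $R$, $d_0$ and
$n_0$ so that the three lemmas apply when $d\le d_0$ and $n\ge n_0$. Suppose these
two inequalities hold, and choose $\omega$ by Lemma \ref{choice}.

Write $\KK(u)=\sum_jc_ju^j$. Since $|r\chi_b(e)|\le Ce$, expansion in finite
differences gives $|c_j|\le C^j/j!$. Passing from binomial to hypergeometric counts
replaces $u^j$ by
\[
\frac{n^j(k)_j}{(N)_j}=1-\binom j2\frac{1-1/n}k+O\Big(\frac{j^4}{k^2}\Big).
\]
Therefore, if $k$ is at least some constant $k_0$,
\[
\sum_b\langle\chi_b\rangle_b^P
=\frac nr\Big(\KK(1)-\frac{1-1/n}{2k}\,\KK''(1)+O(k^{-2})\Big)\le-\frac{c\,n}{rk}.
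\]
Lemmas \ref{average} and \ref{reduce} now give $d\ge c\sqrt n/k$. So
$d\ge c\min(1,\sqrt n/k)$ whenever $n\ge n_0$ and $k\ge k_0$. For general $N$, take
$k=\max(k_0,\lceil N/n\rceil)$ and restrict the partition from $[kn]$ to $[N]$.

It remains to treat $4\le n<n_0$. By restriction it is enough to get the bound
$c/N$ for $n=4$ and $N$ large and even. Take $\rho=1$ and $\nu$ a unit mass at
$(N/2,1,\dots,1)$. Let $v_j$ be the rate at which $j$ active blocks all merge into
one. Then $v_j=(N/2)_j/(N)_j$, and
\[
v_3^2-v_2v_4=v_2v_3\,\frac{N/2}{(N-2)(N-3)}\ge\frac cN .
\]
For any $\Xi$-coalescent, $v_3^2\le v_2v_4$ by Cauchy--Schwarz. Under $P$ the set
$[4]$ splits into singletons with probability at least $2/5$. By the inversion
described after (\ref{rec}), the ratios $v_j/\rho$ are Lipschitz functions of the
law on $[4]$, in a neighbourhood of $P_4$ whose size does not depend on $N$. The
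bound follows.
\end{proof}

\section{Finite and infinite partitions}\label{s8}

Theorems \ref{upper} and \ref{lower} together answer the questions of
Section \ref{s2}.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $4\le n\le N$, both
$D_\Lambda(n,N)$ and $D_\Xi(n,N)$ lie between
\[
c\,\min\big(1,n^{3/2}/N\big)\qquad\text{and}\qquad C\,\min\big(1,n^{3/2}/N\big).
\]
For $n\le3$ both are zero.
\end{theorem}

\begin{proof}
Only the last statement is left. The rates for three blocks consist of a binary and
a ternary rate, and they determine the rate for two blocks. Any such pair of rates
is realised by some $\Lambda=a\delta_0+a'\delta_1$.
\end{proof}

The approximating measure depends on $n$, and we have not tried to find the best
constants. In the limit we recover the representation theorems of
\cite[Section 6]{DGP} and \cite[Section 6]{Dong}.

\begin{corollary}
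Let $P$ be the law of an exchangeable partition of $\Nat$, and suppose that $P_N$
is a \Mohle\ partition for infinitely many $N$. Then $P=Q^{\Xi,\rho}$ for some
$(\Xi,\rho)$. If these $P_N$ are simple, $\Xi$ can be taken to be a measure
$\Lambda$ on $[0,1]$. Unless $P$ is the one-block partition, $(\Xi,\rho)$ is unique
up to a positive factor.
\end{corollary}

\begin{proof}
Apply Theorem \ref{upper} with $n\to\infty$ and $n^{3/2}/N\to0$. Normalise each
approximating pair so that the mass of $\Xi$ plus $\rho$ equals $1$. These pairs
form a weakly compact set, and so do those which come from measures $\Lambda$. The
rates depend continuously on $\Xi$, and the coefficient on the left of (\ref{rec})
is at least $1$. So $Q_b^{\Xi,\rho}$ is continuous in $(\Xi,\rho)$, and any limit
point represents $P$.

If $P$ is not the one-block partition, then $\rho>0$, and (\ref{rec}) determines
every $\lambda_b/\rho$. The rates determine $\Xi$ by \cite{Sch}.
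\end{proof}

\end{document}
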